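\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\mm{\overline{\mathcal{M}}}
\def\hh{\overline{\mathcal{H}}}
\def\HH{\overline{H}}

\begin{document}
\title[The canonical class of the Hurwitz stack]{The canonical class of the Hurwitz stack\\ and the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider the covers $f\colon C\to\PP^1$ of degree $k$, with $C$ a smooth curve of genus $g$, having $b=2g+2k-2$ simple branch points $p_1,\ldots,p_b$ listed in a given order. Their moduli space, first studied by Clebsch \cite{Cl} and Hurwitz \cite{Hu}, was compactified by Harris and Mumford \cite{HM} by means of admissible covers. The normalization of this compactification is a smooth stack $\HH_g^k$, described in \cite{ACV}. We write $\hh_g^k$ for its coarse space. The stack, or the coarse space, has \emph{maximal Kodaira--Iitaka dimension} if its canonical class is big. We give a short proof of the following theorem of Farkas and Mullane \cite{FM}.

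\begin{theorem}\label{main}
If $g\geq 2$ and $k\geq 3$, then the canonical class of the stack $\HH_g^k$ is big.
\end{theorem}

The canonical class is a combination of boundary divisors with a single negative coefficient. It belongs to the divisor $\Delta$ along which two branch points with the same monodromy collide. To compensate for it, Farkas and Mullane mark the ramification points of $f$ together with the \emph{antiramification points}, that is, the remaining points over $p_1,\ldots,p_b$. They pull back an average of Logan's divisors \cite{Log} from a quotient of $\mm_{g,b(k-1)}$ and show by degeneration that the pullback is effective. They then estimate its boundary coefficients in five cases, using the formula of \cite{KKZ}, \cite{GK} for the Hodge class.

We keep the antiramification points, but use only that they never meet the ramification points. Let $\psi$ be the sum of the cotangent classes at the branch points. After a correction over $\Delta$, the two kinds of points give two \emph{disjoint} divisors on the universal curve, whose self-intersections are both negative multiples of $\psi-4\Delta$. On a surface, the Hodge index theorem forbids two disjoint curves of positive self-intersection. A version of this fact over a base of any dimension, which we prove in a few lines, shows that
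\[
\psi-4\Delta \quad\text{is pseudoeffective.}
\]
Now $K_{\HH_g^k}-\frac1b(\psi-4\Delta)$ is a boundary divisor in which $\Delta$ does not occur and all other coefficients are at least $1-\frac 8b$. This gives Theorem \ref{main} when $b>8$, without using Logan's class, the formula for the Hodge class, or moduli of pointed curves of genus $g$. For the one remaining pair $(g,k)=(2,3)$ we add a $2\times 2$ determinant.

The second theorem of \cite{FM} follows with one more correction term.

\begin{theorem}\label{coarse}
If $g\geq 2$, then the canonical class of the coarse space $\hh_g^3$ is big.
\end{theorem}

The index theorem has been applied to families of covers before. Stankova-Frenkel \cite{St} used it to obtain the sharp bound $36(g+1)/(5g+1)$ for the slope of a trigonal fibration. Our Proposition \ref{key} can be regarded as a form of her index inequality for admissible covers of arbitrary degree. Lemma \ref{index} is a version of the nonnegativity of the N\'eron--Tate height, and the idea of proving it with theta divisors is classical; compare \cite{Fa}. The self-intersection formulas (\ref{self}) appear in \cite{FM}, as does the plan of writing the canonical class as a positive class plus boundary. The determinant used for $(g,k)=(2,3)$ is the equation of Logan's divisor in genus $2$.

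\section{Divisor classes on the Hurwitz stack}

We work over $\mathbb C$ and assume $k\geq 3$ and $b\geq 8$. The stack $\HH_g^k$ is smooth and proper, and it is irreducible by the theorem of Clebsch and Hurwitz. Its coarse space is normal, projective and $\mathbb Q$-factorial. Divisor classes have rational coefficients, and we identify classes on $\hh_g^k$ with their pullbacks to the stack. A class is \emph{pseudoeffective} if it is numerically a limit of effective classes. The sum of a big class and a pseudoeffective class is big \cite[\S 2.2]{La}.

\subsection{The universal cover along the boundary}\label{local}
Let $\mathfrak b\colon\HH_g^k\to\mm_{0,b}$ be the branch map, which is finite on coarse spaces. Let $\varphi\colon\cP\to\HH_g^k$ be the pullback of the universal curve of $\mm_{0,b}$, with sections $\Sigma_1,\ldots,\Sigma_b$. We write $f\colon\cC\to\cP$ for the universal admissible cover and set $v:=\varphi\circ f$. The fibres of $v$ are connected nodal curves of genus $g$. We have
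\[
f^*\Sigma_i=2R_i+A_i,
\]
where $R_i$ is a section of $v$ and $A_i$ is \'etale of degree $k-2$ over $\HH_g^k$. The divisors $R_1,\ldots,R_b,A_1,\ldots,A_b$ are pairwise disjoint and avoid the nodes of the fibres. Put $R:=\sum R_i$ and $A:=\sum A_i$.

For $2\leq i\leq \frac b2$, let $B_i\subseteq\mm_{0,b}$ be the divisor of curves with a node separating $i$ marked points from the others. For a partition $\mu$ of $k$, let $E_{i:\mu}$ be the reduced divisor on the stack formed by the components of $\mathfrak b^{-1}(B_i)$ along which the cover has ramification profile $\mu$ over this node. Let $m(\mu)$ be the least common multiple of the parts of $\mu$. We consider only pairs $(i,\mu)$ with $E_{i:\mu}\neq\emptyset$. For these, $\mu$ is the cycle type of a product of $i$ transpositions. We set
\[
\Delta:=E_{2:(1^k)}.
\]

We use the standard local description of these spaces; see \cite[p.~62]{HM} and \cite[\S\S 3--4]{ACV}. The map $\mathfrak b$ is \'etale over $\mathcal M_{0,b}$. A node of the target with profile $\mu$ determines a branch $\{\tau=0\}$ of the boundary of the stack, and the smoothing parameter of the node is $\tau^{m(\mu)}$. At a node above it with ramification index $e$, the space $\cC$ has local equation
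\[
xy=\tau^{m(\mu)/e}.
\]
In particular, $\mathfrak b^*B_i=\sum_\mu m(\mu)E_{i:\mu}$.

\subsection{The canonical class}
Let $\psi_i:=-\varphi_*(\Sigma_i^2)$ be the pullback of the $i$th cotangent class of $\mm_{0,b}$, and let $\psi:=\sum\psi_i$. On $\mm_{0,b}$, the sum of the cotangent classes equals $\sum_i\frac{i(b-i)}{b-1}B_i$. Subtracting $\sum B_i$ from it gives the ample class $\kappa_1$, and subtracting $2\sum B_i$ gives the canonical class \cite[Chapters XIII, XIV]{ACG}. Hence $\psi$ is big, and the Riemann--Hurwitz formula for $\mathfrak b$ yields
\begin{equation}\label{can}
\psi=\sum_{i,\mu}m(\mu)\frac{i(b-i)}{b-1}E_{i:\mu},
\qquad
K:=K_{\HH_g^k}=\psi-\sum_{i,\mu}\bigl(m(\mu)+1\bigr)E_{i:\mu}.
\end{equation}

\subsection{An index inequality}
For line bundles $F$ and $F'$ on $\cC$, written additively, put $\langle F,F'\rangle:=v_*\bigl(c_1(F)\cdot c_1(F')\bigr)$. Let $\omega$ be the relative dualizing sheaf of $v$ and let $\lambda:=c_1(v_*\omega)$. The Riemann--Roch formula for a family of nodal curves \cite[Chapter XIII, \S 5]{ACG} reads
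\begin{equation}\label{grr}
c_1\bigl(\det \mathbf Rv_*F\bigr)=\lambda+\tfrac12\langle F,F-\omega\rangle .
\end{equation}

\begin{lemma}\label{index}
If a line bundle $L$ on $\cC$ has degree zero on the smooth fibres of $v$, then $-\langle L,L\rangle$ is pseudoeffective.
\end{lemma}

\begin{proof}
Fix a smooth fibre $C$, with ramification points $x_1,\ldots,x_b$, and let $n\geq1$. The restriction of $nL+(2g-1)R_1$ to $C$ has degree $2g-1$, so its space of sections has dimension $g$. As $b>2g-1$, no nonzero section vanishes at all the points $x_i$. Therefore some $g$ of these points, indexed by a set $S$, impose independent conditions. The line bundle
\[
F_n:=nL+(2g-1)R_1-\sum_{i\in S}R_i
\]
then has $h^0=h^1=0$ on $C$.

Locally, $\mathbf Rv_*F_n$ is represented by a map between vector bundles of equal rank. The determinants of these maps glue to a section of $(\det\mathbf Rv_*F_n)^{-1}$, which does not vanish at the chosen point. So the class $-c_1(\det\mathbf Rv_*F_n)$ is effective. Since there are only finitely many possible sets $S$, formula (\ref{grr}) shows that this class is $-\frac{n^2}{2}\langle L,L\rangle+O(n)$. Divide by $n^2$ and let $n\to\infty$.
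\end{proof}

\section{Positivity from ramification and antiramification points}

Since $R_i\cap A_i=\emptyset$, the projection formula gives $2\langle R_i,R_i\rangle=\langle f^*\Sigma_i,R_i\rangle=-\psi_i$ and $\langle A_i,A_i\rangle=\langle f^*\Sigma_i,A_i\rangle=-(k-2)\psi_i$. Summing over $i$, we obtain
\begin{equation}\label{self}
\langle R,R\rangle=-\tfrac12\psi,\qquad \langle A,A\rangle=-(k-2)\psi .
\end{equation}

At a point of $\Delta$, the target has a component with one node and two marked points $p_i,p_j$, such that the cover is unramified over that node. The preimage of this component is the disjoint union of $k-1$ smooth rational curves:
\begin{itemize}
\item one \emph{bridge}, which is a double cover. It meets the rest of the fibre in two points, contains the ramification points over $p_i$ and $p_j$, and contains no antiramification point;
\item $k-2$ \emph{tails}, which map isomorphically. Each meets the rest of the fibre in one point, contains two antiramification points, and contains no ramification point.
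\end{itemize}
A special target can have several such components, but they are disjoint because $b>4$. Let $Z$ and $T$ be the divisors on $\cC$ swept out by the bridges and by the tails, respectively. At the nodes on these curves $\cC$ has equation $xy=\tau$. Thus $Z$ and $T$ are Cartier divisors, and they occur in $v^*\Delta$ with multiplicity one.

\begin{proposition}\label{key}
The class $\psi-4\Delta$ is pseudoeffective.
\end{proposition}

\begin{proof}
The divisor $v^*\Delta$ has degree zero on each component of a fibre. Hence $Z$ has degree $-2$ on a bridge and $T$ has degree $-1$ on a tail. Together with the description above, this gives
\begin{align*}
\langle R,Z\rangle&=2\Delta, & \langle Z,Z\rangle&=-2\Delta,\\
\langle A,T\rangle&=2(k-2)\Delta, & \langle T,T\rangle&=-(k-2)\Delta .
\end{align*}
Combining these relations with (\ref{self}), we find
\[
\langle R+Z,R+Z\rangle=-\tfrac12(\psi-4\Delta),\qquad
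\langle A+2T,A+2T\rangle=-(k-2)(\psi-4\Delta).
\]
The divisors $R+Z$ and $A+2T$ are disjoint, and their degrees on a smooth fibre are $b$ and $(k-2)b$. Therefore
\[
L:=(k-2)(R+Z)-(A+2T)
\]
has degree zero on the smooth fibres and satisfies
\begin{equation}\label{LL}
-\langle L,L\rangle=\frac{k(k-2)}{2}\,(\psi-4\Delta).
\end{equation}
Since $k\geq3$, Lemma \ref{index} finishes the proof.
\end{proof}

The next statement is needed only in the borderline case $b=8$.

\begin{proposition}\label{genus2}
Let $(g,k)=(2,3)$. There is a divisor $D$, supported on the union of the $E_{i:\mu}$ with $\mu\neq(1^3)$, such that the class $D-\Delta$ is effective.
\end{proposition}

\begin{proof}
For $i<j$, let $s_{ij}$ be the determinant of the evaluation map
\[
v_*\omega\longrightarrow\omega|_{R_i}\oplus\omega|_{R_j}.
\]
By adjunction, it is a section of a line bundle of class $\frac12(\psi_i+\psi_j)-\lambda$. It vanishes at a smooth cover exactly when $x_i+x_j$ is a canonical divisor, which cannot hold for both $x_1+x_2$ and $x_1+x_3$. So some $s_{ij}$ is nonzero. Relabelling the branch points, we see that all of them are nonzero.

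The sheaf $\omega$ is trivial on a bridge. Hence $s_{ij}$ vanishes whenever $x_i$ and $x_j$ lie on the same bridge, and $\prod_{i<j}s_{ij}$ vanishes along $\Delta$. It follows that $\frac72(\psi-8\lambda)-\Delta$ is effective.

It remains to see that $\psi=8\lambda$ on the complement $U$ of the $E_{i:\mu}$ with $\mu\neq(1^3)$. This is a special case of the formula in \cite{KKZ}, \cite{GK}, and can be checked directly. Mumford's formula \cite[Chapter XIII, \S 7]{ACG} states that $12\lambda=\langle\omega,\omega\rangle+\delta_v$, where $\delta_v$ is the divisor of singular fibres, each node contributing the divisor of its smoothing parameter. For the genus zero family $\varphi$, the same formula gives $\varphi_*(\omega_\varphi^2)+\delta_\varphi=0$. Over $U$ the map $f$ is \'etale at the nodes, so $\delta_v=3\delta_\varphi$. Since $\omega=f^*\omega_\varphi+R$, on $U$ we get
\[
12\lambda=3\bigl(\varphi_*(\omega_\varphi^2)+\delta_\varphi\bigr)+2\langle f^*\omega_\varphi,R\rangle+\langle R,R\rangle=2\psi-\tfrac12\psi=\tfrac32\psi . \qedhere
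\]
\end{proof}

\section{The bigness of the canonical class}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{can}), we have
\begin{equation}\label{decomp}
K=\frac1b(\psi-4\Delta)+G,\qquad\text{where}\quad
G:=\sum_{(i,\mu)\neq(2,(1^k))}c_{i:\mu}E_{i:\mu}
\end{equation}
and
\[
c_{i:\mu}:=m(\mu)\Bigl(\frac{i(b-i)}{b}-1\Bigr)-1 .
\]
The divisor $\Delta$ drops out of $G$ because its coefficient would be $\frac{2(b-2)}b-2+\frac4b=0$.

The function $i(b-i)$ increases for $i\leq\frac b2$. If $m(\mu)\geq2$, then $i\geq 2$ gives $c_{i:\mu}\geq1-\frac8b$. If $m(\mu)=1$, then $i$ is even, so $i\geq4$ and $c_{i:\mu}\geq2-\frac{16}{b}$. Thus $G$ is effective.

We claim that there is a pseudoeffective class of the form $D-\Delta$, with $D$ supported on the support of $G$. If $b>8$, then all the $c_{i:\mu}$ are positive. The coefficient of $\Delta$ in the boundary expression of $\psi-4\Delta$ is $-\frac{2b}{b-1}<0$, so the claim follows from Proposition \ref{key}. If $b=8$, then $(g,k)=(2,3)$. Here $c_{i:(3)}\geq\frac12$, while $\mu=(2,1)$ forces $i=3$, and $c_{3:(2,1)}=\frac34$. So the claim follows from Proposition \ref{genus2}.

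By the claim, $G-4\varepsilon\Delta=(G-4\varepsilon D)+4\varepsilon(D-\Delta)$ is pseudoeffective for every sufficiently small rational $\varepsilon>0$. We may also assume $\varepsilon\leq\frac1b$. Then
\[
K=\varepsilon\psi+\Bigl(\frac1b-\varepsilon\Bigr)(\psi-4\Delta)+(G-4\varepsilon\Delta)
\]
is the sum of a big class and two pseudoeffective classes. Therefore $K$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}]
Let $k=3$. Denote by $E'$ the sum of those components of the divisors $E_{i:(2,1)}$ whose general cover is disconnected over one of the two components of the target.

Consider the ramification index of $\HH_g^3\to\hh_g^3$ along a component of $E_{i:\mu}$. It divides $m(\mu)$, because $\mathfrak b$ factors through $\hh_g^3$. It equals $1$ if the general cover is connected over both components of the target, because a connected triple cover with a simple branch point has no deck transformations. This applies in particular when $\mu=(3)$. So the map ramifies only along $E'$, with index at most $2$, and it suffices to show that $K-E'$ is big.

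At a general point of a component of $E'$, the disconnected part of the cover consists of a copy of $\PP^1$ and a double cover $Y$. The curve $Y$ contains $j\geq3$ points of $R$ and no point of $A$. It meets the rest of the fibre in a single node, where $\cC$ has equation $xy=\tau$. Let $W\subseteq\cC$ be the closure of the locus swept out by the curves $Y$. It is a $\mathbb Q$-Cartier divisor, since $\cC$ has quotient singularities by \S\ref{local}.

On $Y$, the divisor $W$ has degree $-1$ and the bundle $L$ of (\ref{LL}) has degree $j$. Hence $\langle W,W\rangle=-E'$, and $\langle L,W\rangle-3E'$ is effective. Applying Lemma \ref{index} to a multiple of $L+W$, we find that $\frac32(\psi-4\Delta)-5E'$ is pseudoeffective.

Since $i\geq3$ along $E'$, the divisor $G-(3-\frac{18}{b})E'$ is effective. By (\ref{decomp}), the class $K-tE'$ is therefore pseudoeffective for
\[
t=\frac{10}{3b}+3-\frac{18}{b}=3-\frac{44}{3b}\geq\frac76 .
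\]
Using Theorem \ref{main}, we conclude that $K-E'=\bigl(1-\frac1t\bigr)K+\frac1t(K-tE')$ is big.
\end{proof}

\begin{remark}
For $b>8$, the proof of Theorem \ref{main} does not use the hypothesis $g\geq2$. It therefore also shows that $K_{\HH_g^k}$ is big when $g=1$ and $k\geq5$, and when $g=0$ and $k\geq6$.
\end{remark}

\end{document}
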